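# Reading the Quantum Friction Force from the Internal State of a Sliding Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decoherence and geometric phase of a particle sliding over a surface depend on its velocity, and this dependence has been proposed as a signature of quantum friction. We show that internal-state measurements determine the force itself, with no model of the material. The reconstruction is exact at any coupling, temperature and nonrelativistic velocity. We also show that the quadratic correction considered so far cannot play this role: passive media can share all such corrections to any finite order while their low-velocity forces differ by an arbitrary factor. At weak coupling and zero temperature, the information lies in the motion-induced excitation rate $\Gamma_\uparrow$. At height $a$ above any local medium, the ground-state force obeys the sharp bounds $v\Gamma_\uparrow'+\Gamma_\uparrow\le 2aF/\hbar\le v\Gamma_\uparrow'+3\Gamma_\uparrow$. Exact inversion formulas are obtained for a normal dipole, for Ohmic media and for polarizable atoms. For a polarizable atom over an Ohmic surface, the force is inversely proportional to the decoherence time with a material-independent coefficient. A closed expression for the geometric phase turns that phase into a force sensor.

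## I. Introduction

The electromagnetic field fluctuates even in its ground state, and nearby matter reshapes these fluctuations. As a result, neutral bodies at rest attract each other [1]. Bodies in relative motion also exchange momentum along the sliding direction, which produces a zero-temperature drag called quantum friction (QF) [2]. For an atom above a surface this force has, to our knowledge, not been measured. Different approximations have predicted different velocity laws for it [3–7].

The weakness of the force has prompted a search for its imprint on the internal state of the atom. Motion-induced level shifts and decay rates were computed in Ref. [8] and extended to nonreciprocal and chiral media in Ref. [9]. The geometric phase (GP) and decoherence were proposed as indicators in Refs. [10,11]. More recently, a width induced by a rotating surface [12] and a motion-induced effective temperature [13] have been analyzed. These works calculate a signal from a given material response. Force and transition rates are simply related for a lossless plasmon, because each quantum then carries a known momentum [14]. In a dissipative medium that momentum is distributed, and its distribution depends on the material.

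Our starting point is the work of Lombardo, Decca, Viotti and Villar [15]. For a Drude surface, and to second order in the coupling, they found corrections to the decoherence time and the GP that are quadratic in the velocity. They observed qualitatively that faster decoherence accompanies a larger force, and they interpreted the velocity dependence as evidence of QF.

Can such measurements give the value of the force when the material response is unknown? We show that they can. Section II A sets out the model, and Sec. II B reconstructs the force at arbitrary coupling. Section II C proves that the expansion in velocity misses the ground-state force. Sections II D and II E give sharp bounds and inversion formulas that need only one gap and one height. Section II F relates them to the GP, and Sec. III applies them to the setup of Ref. [15].

## II. Bodies in relative motion: friction and internal dynamics

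A surface excitation with frequency $\omega$ and wave number $q$ along the motion is seen by the particle at the frequency $\omega-qv$. Transition rates count the excitations, whereas the force weights each of them by $\hbar q$. A change of velocity shifts each excitation in proportion to the same $q$. The velocity derivative of an internal signal therefore contains the weight needed for the force.

### A. Model

As in Ref. [15], a two-level particle follows the trajectory $(vt,0,a)$, with $v>0$, and couples through a real transition dipole $d\,\mathbf n$:

$$
H=\frac{\hbar\Delta}{2}\sigma_z+\sum_\lambda\hbar\omega_\lambda b_\lambda^\dagger b_\lambda+\hbar\sigma_xX(vt),\qquad
X(x)=\sum_\lambda g_\lambda e^{iq_\lambda x}b_\lambda+\text{h.c.}\tag{1}
$$

The sum runs over the continuum of medium-assisted modes. The medium is linear and invariant along $x$, and it may be nonlocal or anisotropic.

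The initial state is any particle state times the field vacuum. Temperature is included by the usual doubling [16]. A mode with occupation $\bar n$ is replaced by two vacuum modes, $(q,\omega)$ and $(-q,-\omega)$, with weights $(1+\bar n)|g|^2$ and $\bar n|g|^2$. This leaves all correlations of $X$ unchanged.

The spectral density and the field correlation along the trajectory are

$$
S(q,\omega)=2\pi\sum_\lambda|g_\lambda|^2\delta(q-q_\lambda)\delta(\omega-\omega_\lambda),\qquad
G_v(\tau)=\sum_\lambda|g_\lambda|^2e^{-i(\omega_\lambda-q_\lambda v)\tau}.\tag{2}
$$

We assume that $\sum_\lambda|g_\lambda|^2(1+|q_\lambda|)$ is finite. We also assume that $S$ is continuous and decays fast enough in $q$ to allow differentiation under the integrals. In the near field the decay is exponential.

From Sec. II C onward we mostly consider a local half-space at zero temperature in the non-retarded regime. A surface mode then has its field along $(iq,ik_y,-k)e^{-kz}$, with $k=(q^2+k_y^2)^{1/2}$. In Gaussian units the standard image response [17] gives $S=w(q)s(\omega)$, where

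$$
s(\omega)=\Theta(\omega)\,\mathrm{Im}R(\omega),\qquad
w(q)=\frac{d^2}{\pi\hbar}\int_{-\infty}^{\infty}dk_y\,\frac{Aq^2+Bk_y^2}{k}\,e^{-2ka}.\tag{3}
$$

Here $R=(\epsilon-1)/(\epsilon+1)$, $A=n_x^2+n_z^2$ and $B=n_y^2+n_z^2$. The loss function $s$ is nonnegative, bounded and continuous, and otherwise arbitrary. The Drude medium of Ref. [15] has $R=\omega_s^2/(\omega_s^2-\omega^2-i\gamma_D\omega)$, and its dimensionless velocity is $u=v/(a\omega_s)$.

One property of $w$ will be used repeatedly. For $q>0$, the substitution $p=k-q$ gives

$$
e^{2aq}w(q)=\frac{2d^2}{\pi\hbar}\int_0^\infty dp\,e^{-2ap}\left(\frac{Aq^2}{k_y}+Bk_y\right),\qquad k_y=\sqrt{p(p+2q)}.\tag{4}
$$

At fixed $p$, we have $q\partial_q\ln k_y=q/(p+2q)\in(0,\tfrac12)$. The logarithmic derivatives of the two nonnegative terms therefore lie in $(\tfrac32,2)$ and $(0,\tfrac12)$, respectively. Hence

$$
0\le \ell(q)\equiv q\,\partial_q\ln\!\left[e^{2aq}w(q)\right]\le2.\tag{5}
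$$

### B. The force from internal measurements

The drag, counted positive when it opposes the motion, is $F=\hbar\langle\sigma_x\partial_xX\rangle$. The Heisenberg equation for a mode gives

$$
b_\lambda(t)=e^{-i\omega_\lambda t}b_\lambda(0)-ig_\lambda^*\int_0^tdt'\,e^{-i\omega_\lambda(t-t')-iq_\lambda vt'}\sigma_x(t').
$$

Since $b_\lambda(t)$ commutes with $\sigma_x(t)$, we may place it on the right, where its free part annihilates the initial state. With $C(t,t')=\langle\sigma_x(t)\sigma_x(t')\rangle$ this yields

$$
F(t)=2\hbar\,\mathrm{Re}\int_0^tdt'\,C(t,t')\sum_\lambda q_\lambda|g_\lambda|^2e^{-i(\omega_\lambda-q_\lambda v)(t-t')}.
$$

This is the known expression of the force through the exact dipole correlation [5]. It requires the momentum-resolved response of the medium. By Eq. (2), however, the mode sum equals $\partial_vG_v(\tau)/(i\tau)$ at $\tau=t-t'$. Therefore

$$
\boxed{F(t)=2\hbar\,\mathrm{Im}\int_0^tdt'\,C(t,t')\,\frac{\partial_vG_v(t-t')}{t-t'}.}\tag{6}
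$$

No weak-coupling, Markov or low-velocity approximation has been made. Both factors in the integrand can be measured on the particle alone, at any coupling, provided that the gap is tunable and ideal fast pulses are available.

**The dipole correlation.** $\mathrm{Re}\,C$ is the mean product of the outcomes of projective $\sigma_x$ measurements at $t'$ and $t$. For the imaginary part, apply the pulse $e^{\mp i\pi\sigma_x/4}$ at $t'$ and measure $\sigma_x$ at $t$. The two signals differ by $i\langle[\sigma_x(t'),\sigma_x(t)]\rangle=2\,\mathrm{Im}\,C$. These are standard protocols [18].

**The field correlation.** We use quench noise spectroscopy [19]. Set $\Delta=0$ and keep the particle in $\sigma_x=+1$ for a time $t_1$. This leaves the field in a coherent state with $\langle X(t)\rangle=2\int_0^{t_1}dt'\,\mathrm{Im}\,G_v(t-t')$. Then prepare a superposition of $\sigma_x=\pm1$ and wait a time $\tau$.

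The commutator of $X$ at different times is a number. The two branches thus evolve with $e^{\mp i\int X dt}$, up to a common phase. The Gaussian average of $e^{-2i\int Xdt}$ gives the coherence factor

$$
L=\exp\left[-4\int_0^\tau dt\,(\tau-t)\,\mathrm{Re}\,G_v(t)-4i\int_0^\tau dt\int_0^{t_1}dt'\,\mathrm{Im}\,G_v(t+t')\right].\tag{7}
$$

It follows that $\partial_\tau^2\ln|L|=-4\,\mathrm{Re}\,G_v(\tau)$ and $\partial_\tau\partial_{t_1}\arg L=-4\,\mathrm{Im}\,G_v(\tau+t_1)$. Repeating the experiment at neighboring velocities completes the input to Eq. (6). Neither $d$, $a$, the temperature nor the material has to be known.

At weak coupling, relaxation measurements suffice. Define

$$
J(\nu,v)=\int dq\,S(q,\nu+qv),\qquad Q(\nu,v)=\int dq\,q\,S(q,\nu+qv).\tag{8}
$$

To second order, the decay and excitation rates are $\Gamma_\downarrow=J(\Delta,v)$ and $\Gamma_\uparrow=J(-\Delta,v)$. The coherence decays at the rate $1/T_2=(\Gamma_\downarrow+\Gamma_\uparrow)/2$. Inserting $C=e^{\pm i\Delta(t-t')}$ in Eq. (6) and letting $t\to\infty$ gives the forces in the excited and ground states, $F_e=\hbar Q(\Delta,v)$ and $F_g=\hbar Q(-\Delta,v)$. A mixture feels their population-weighted mean.

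Now

$$
\partial_v\int_{-\infty}^\nu d\nu'J(\nu',v)=\partial_v\int dq\int_{-\infty}^{\nu+qv}d\omega\,S(q,\omega)=Q(\nu,v).
$$

Evaluating this at $\nu=\pm\Delta$, we obtain for any medium and temperature

$$
\boxed{F_g=\hbar\,\partial_v\!\int_\Delta^\infty d\Delta'\,\Gamma_\uparrow(\Delta',v),\qquad
F_e-F_g=2\hbar\,\partial_v\!\int_0^\Delta\frac{d\Delta'}{T_2(\Delta',v)}.}\tag{9}
$$

### C. What the quadratic correction measures

Equation (9) implies $\partial_\Delta(F_e-F_g)=2\hbar\,\partial_vT_2^{-1}$. At zero temperature, the second-order $F_g$ vanishes faster than any power of $v$. The $u^2$ correction of Ref. [15] thus measures the gap derivative of a drag on the *excited* particle. That drag is linear in $v$ and disappears once the particle has decayed.

Going to higher orders in $u$ does not recover the ground-state force, as the following statement shows.

*Fix $\Delta>0$, an integer $N\ge0$ and a number $M\ge0$. There is a causal, passive local medium whose transition rates and level shift agree with those of the Drude medium through order $v^{2N}$, while the ratio of their forces $F_g$ tends to $M$ as $v\to0$.*

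The two media then have the same Bloch equation through that order, and hence the same decoherence and GP.

To prove the statement, note that the decay rate is $\int dq\,w(q)s(\Delta+qv)$. The shift of the transition frequency is $\int dq\,w(q)h(\Delta+qv)$, where

$$
h(y)=\frac1{2\pi}\,\mathrm P\!\int_0^\infty d\omega\,s(\omega)\left(\frac1{y-\omega}+\frac1{y+\omega}\right).\tag{10}
$$

Because $w$ is even and decays exponentially, the coefficients of $v^{2j}$ depend only on $s^{(2j)}(\Delta)$ and $h^{(2j)}(\Delta)$. The rate $\Gamma_\uparrow$ has no nonzero Taylor coefficient.

Choose a smooth cutoff $0\le\chi\le1$ that equals one on $[0,\tfrac12]$ and vanishes beyond 1. For small $\omega_0<\Delta$, replace the Drude loss function by

$$
\tilde s(\omega)=s(\omega)\left[1+(M-1)\chi(\omega/\omega_0)\right]+\sum_{i=0}^{N+1}c_i\psi_i(\omega),\tag{11}
$$

with smooth $\psi_i$ supported in $[2\Delta,3\Delta]$. This leaves $s$ unchanged near $\Delta$.

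We require $\tilde s-s$ to integrate to zero against the $N+2$ weights

$$
\omega^{-1},\qquad(\Delta-\omega)^{-2j-1}+(\Delta+\omega)^{-2j-1},\quad j=0,\dots,N.
$$

These weights are linearly independent on $[2\Delta,3\Delta]$, since their poles differ in position or order. We may therefore choose the $\psi_i$ dual to them. The conditions then fix $c_i=O(\omega_0)$, so $\tilde s\ge0$ when $\omega_0$ is small enough.

The last $N+1$ conditions preserve the derivatives $h^{(2j)}(\Delta)$. The first ensures that the Kramers–Kronig transform $\tilde R$ of $\tilde s$ has $\tilde R(0)=1$. In the upper half-plane, $\tilde R$ is real only on the imaginary axis, where it is smaller than one. Thus $\tilde\epsilon=(1+\tilde R)/(1-\tilde R)$ is a causal, passive permittivity.

Finally,

$$
F_g=\frac{\hbar}{v^2}\int_0^\infty d\omega\,(\omega+\Delta)\,w\!\left(\frac{\omega+\Delta}{v}\right)s(\omega).
$$

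By Eq. (5), the range $\omega>\omega_0/2$ contributes a fraction bounded by a power of $1/v$ times $e^{-a\omega_0/v}$. In the remaining range $\tilde s=Ms$. Hence $\tilde F_g/F_g\to M$, as claimed. The same replacement multiplies the cubic force of Sec. II E by $M^2$.

### D. Motion-induced decoherence as a force gauge

The information missing from the velocity expansion is carried by $\Gamma_\uparrow$. For a local medium at zero temperature,

$$
\Gamma_\uparrow(v)=\int_0^\infty dq\,w(q)s(qv-\Delta),\qquad
F_g(v)=\hbar\int_0^\infty dq\,q\,w(q)s(qv-\Delta).\tag{12}
$$

We now eliminate $s$ at fixed gap and height. A prime on a rate denotes $\partial_v$.

**Sharp bounds.** Changing the integration variable to $qv$ before differentiating gives $v\Gamma_\uparrow'=-\int_0^\infty dq\,\partial_q(qw)\,s(qv-\Delta)$. Consequently,

$$
\frac{2aF_g}{\hbar}-v\Gamma_\uparrow'=\int_0^\infty dq\,[1+\ell(q)]\,w(q)s(qv-\Delta).
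$$

Equation (5) then yields, for every material, velocity and dipole direction,

$$
\boxed{v\Gamma_\uparrow'+\Gamma_\uparrow\le\frac{2aF_g}{\hbar}\le v\Gamma_\uparrow'+3\Gamma_\uparrow.}\tag{13}
$$

The constants 1 and 3 cannot be improved. As $q\to0$, Eq. (4) gives $\ell\to0$ for a dipole along $y$. For a dipole along $x$ it gives $w\propto q^2K_0(2aq)$, with $K_0$ the modified Bessel function, so that $\ell\to2$. A narrow absorption line at a frequency $\omega_1$, with $a(\Delta+\omega_1)/v\to0$, therefore approaches either bound.

**Exact inversion.** For a dipole normal to the surface, the force is determined completely. Define

$$
\Lambda(v)=-\frac12\partial_a\Gamma_\uparrow=\frac{v\Gamma_\uparrow'+3\Gamma_\uparrow}{2a}.
$$

The second form holds because $a^3\Gamma_\uparrow$ depends on $a$ and $v$ only through $v/a$. We claim that

$$
\boxed{\frac{F_g(v)}{\hbar}=\Lambda(v)-\int_0^1d\xi\,\kappa(\xi)\Lambda(\xi v),\qquad
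\kappa(\xi)=\frac{2\xi}{\pi}\,\frac{\mathbf K-\mathbf E}{1-\xi^2},}\tag{14}
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\sqrt{1-\xi^2}$.

To derive it, introduce the commuting operators

$$
\mathcal Af(v)=\int_0^{\pi/2}d\varphi\,f(v\cos\varphi),\qquad
\mathcal Bf(v)=\int_0^{\pi/2}d\varphi\,\cos\varphi\,f(v\cos\varphi).
$$

In polar coordinates for $(q,k_y)$, Eqs. (3) and (12) give $\Lambda=\mathcal A\Phi$ and $F_g=\hbar\mathcal B\Phi$, with the same continuous function

$$
\Phi(v)=\frac{2d^2}{\pi\hbar}\int_0^\infty dk\,k^3e^{-2ka}s(kv-\Delta).
$$

The first relation is Schlömilch's integral equation [20]. It is solved by the identity

$$
v\,\mathcal A\mathcal Bf(v)=\frac\pi2\int_0^vdv'f(v').\tag{15}
$$

For $f=v^n$ this identity is Wallis's formula $\int_0^{\pi/2}\cos^n\varphi\,d\varphi\int_0^{\pi/2}\cos^{n+1}\varphi\,d\varphi=\pi/[2(n+1)]$. It extends to continuous $f$ by uniform approximation.

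Taking $f=\mathcal B\Phi$, we obtain

$$
\int_0^vdv'F_g(v')=\frac{2\hbar v}{\pi}\mathcal B^2\Lambda(v)=\frac{2\hbar v}{\pi}\int_0^1d\xi\,\xi\,\mathbf K\,\Lambda(\xi v).
$$

The last step uses the density of $\xi=\cos\varphi\cos\varphi'$, which is $\int_\xi^1dc\,[(1-c^2)(c^2-\xi^2)]^{-1/2}=\mathbf K$. Change the integration variable to $\xi v$ and differentiate with respect to $v$. Since $\mathbf K=\pi/2$ at $\xi=1$ and $\partial_\xi(\xi\mathbf K)=(\mathbf K-\mathbf E)/(1-\xi^2)$, Eq. (14) follows.

Only speeds up to $v$ enter the result. The kernel is positive and has integral $1-2/\pi$. An error at most $\delta\Lambda$ in $\Lambda$ thus produces an error at most $(2-2/\pi)\hbar\,\delta\Lambda$ in the force.

For $\Delta=0$, Eqs. (13) and (14) hold at any coupling. In that case $C=1$ exactly, and Eq. (7) shows that $\Gamma_\uparrow=J(0,v)$ is half the long-time decay rate of $|L|$.

**Ohmic media.** Suppose that $\Delta>0$ and $S=\eta(q)\,\omega\,\Theta(\omega)$ over the relevant frequencies, with $\eta$ even and otherwise arbitrary. This allows any dipole direction and also nonlocal response. Equation (8) gives

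$$
\Gamma_\downarrow-\Gamma_\uparrow=\int dq\,\eta(q)(\Delta+qv)=\Delta\int dq\,\eta(q)\equiv\Gamma_0,
$$

which is the decay rate at rest. The whole velocity dependence of the decoherence is then due to excitation.

Moreover, $\Gamma_\uparrow'=\int_{\Delta/v}^\infty dq\,q\eta$ and $F_g/v=\hbar\int_{\Delta/v}^\infty dq\,q\eta\,(q-\Delta/v)$. Thus $\partial_v(F_g/v)=\hbar\Delta\Gamma_\uparrow'/v^2$. Integrating from $v=0$, where $F_g/v$ vanishes, gives

$$
\boxed{F_g(v)=\hbar\Delta\,v\int_0^v\frac{dv'}{v'^2}\,\Gamma_\uparrow'(v'),\qquad
\Gamma_\uparrow(v)=\frac1{T_2(v)}-\frac1{T_2(0)}.}\tag{16}
$$

The decoherence time fixes the force with no parameter other than the gap. For a Drude medium with $\Delta,v/a\ll\omega_s$ and $\gamma_D\lesssim\omega_s$, the second relation acquires an additive term of order $\Gamma_0u^2$. This is the term found in Ref. [15], and it should be subtracted before integrating.

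### E. Polarizable atoms

When all dipole transitions lie far above $v/a$, single excitations are exponentially rare. Friction is then dominated by the emission of pairs of surface quanta, which is of fourth order in the dipole [3,5]. This regime can also be read from the internal state.

Consider two long-lived levels $j=1,2$ with isotropic static polarizabilities $\alpha_1\ne\alpha_2$ and no field-induced transitions between them. Eliminating the virtual transitions gives the interaction $-\alpha_jE^2/2$. Its vacuum mean only shifts the levels, and we write the remainder as $\hbar\alpha_jY$.

Above a local medium, the field correlation at height $a$ is

$$
\langle E_i(x,t)E_l(0,0)\rangle=I_{il}(x)\,\frac\hbar\pi\int_0^\infty d\omega\,s(\omega)e^{-i\omega t}.
$$

Here $I$ is the field tensor of the image dipole, which satisfies $\sum_{il}I_{il}^2=6/(4a^2+x^2)^3$. Wick's theorem and a Fourier transform give the spectral density of $Y$:

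$$
S_Y(q,\omega)=\frac{W(2a|q|)}{16(2a)^5}\,\frac6\pi\int_0^\omega d\omega'\,s(\omega')s(\omega-\omega'),\qquad W(y)=(3+3y+y^2)e^{-y}.\tag{17}
$$

Define $J_Y$ and $Q_Y$ as in Eq. (8). To second order in the polarizabilities, the pair emission rate, the force and the Ramsey dephasing rate are

$$
\Gamma_j=\alpha_j^2J_Y(0,v),\qquad F_j=\hbar\alpha_j^2Q_Y(0,v),\qquad
\frac1{T_2}=\frac{(\alpha_1-\alpha_2)^2}{2}J_Y(0,v).\tag{18}
$$

Thus $\Gamma_j=2\alpha_j^2/[(\alpha_1-\alpha_2)^2T_2]$ is measured by decoherence, and it vanishes at rest.

The pair $(\Gamma_j,F_j)$ has the form (12) with $\Delta=0$. Since $e^yW$ is a quadratic polynomial with positive coefficients, Eq. (5) holds again. The bounds (13) therefore apply unchanged.

The exact inversion is now elementary. Direct integration gives

$$
\int_0^1d\xi\,(1+\xi^2)W(y/\xi)=(4+2y)e^{-y},
$$

and therefore

$$
yW=-\partial_y(yW)+3W-\frac32\int_0^1d\xi\,(1+\xi^2)W(y/\xi).
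$$

Integrating this identity against the frequency factor of $S_Y$, evaluated at $\omega=qv$, yields for any local medium

$$
\boxed{F_j(v)=\frac\hbar{2a}\left[v\Gamma_j'+3\Gamma_j-\frac32\int_0^1d\xi\,(\xi+\xi^3)\,\Gamma_j(\xi v)\right].}\tag{19}
$$

For Ohmic loss, $s=\beta\omega$, Eq. (17) gives $\Gamma_j=105\,\alpha_j^2\beta^2v^3/[8\pi(2a)^9]$. Equation (19) then reduces to

$$
\boxed{F_j\,T_2=\frac{192}{35}\,\frac\hbar a\,\frac{\alpha_j^2}{(\alpha_1-\alpha_2)^2}.}\tag{20}
$$

In this regime, the inverse proportionality suggested qualitatively in Ref. [15] is a quantitative law, independent of both velocity and material.

As a check, these expressions give $F_j=72\hbar\alpha_j^2\beta^2v^3/[\pi(2a)^{10}]$. Convert to SI units with $\alpha_0=4\pi\epsilon_0\alpha_j$ and $\beta=2\epsilon_0\rho$, where $\rho$ is the resistivity. The force becomes $18\hbar\alpha_0^2\rho^2v^3/[\pi^3(2a)^{10}]$. This is the known cubic law, including its rotational contribution [3,6].

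### F. Geometric phase as a force sensor

We return to the two-level particle and express $\Gamma_\uparrow$ through the kinematic GP of Tong *et al.* [21]. Phases of damped qubits have been studied before [22]. Here we need the dependence on both rates at all times. The Markovian phase formula of Ref. [15] equates the diffusion and dissipation coefficients, which amounts to setting $\Gamma_\uparrow=0$.

Take the initial state $\cos\theta|g\rangle+\sin\theta|e\rangle$, with $0<\theta<\pi/2$. Let $\Omega$ be the shifted transition frequency and $\Gamma=2/T_2$. We assume $\mu=(\Gamma_\downarrow-\Gamma_\uparrow)/\Gamma>0$, as holds for an Ohmic medium.

In the secular Markovian regime, the polarization $m=\rho_{gg}-\rho_{ee}$ and the length $r$ of the Bloch vector are

$$
m=\mu+(\cos2\theta-\mu)e^{-\Gamma t},\qquad r^2=m^2+e^{-\Gamma t}\sin^22\theta.
$$

Because the initial state is pure, only the dominant eigenvector of the density matrix contributes to the GP. It is

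$$
|\Psi\rangle=\cos\tfrac\vartheta2\,|g\rangle+e^{-i\Omega t}\sin\tfrac\vartheta2\,|e\rangle,\qquad\cos\vartheta=m/r.
$$

The definition of Ref. [21] becomes $\phi_g=\arg\langle\Psi(0)|\Psi(t)\rangle+\Omega\int_0^tdt'\sin^2(\vartheta/2)$.

From $\dot m=-\Gamma(m-\mu)$ and $r\dot r=m\dot m-\Gamma(r^2-m^2)/2$ we find

$$
\frac{d}{dt}\ln(r-m+2\mu)=-\frac\Gamma2\left(1-\frac mr\right)=-\Gamma\sin^2\frac\vartheta2.
$$

Hence

$$
\phi_g(t)=\arg\langle\Psi(0)|\Psi(t)\rangle+\frac\Omega\Gamma\ln\frac{2\mu+2\sin^2\theta}{r-m+2\mu}.\tag{21}
$$

At long times $r$ and $m$ both tend to $\mu$, and the overlap becomes real and positive. Take its argument to vanish there and follow the second term continuously. The phase then saturates at

$$
\boxed{\phi_\infty=\frac\Omega\Gamma\ln\left(1+\frac{\sin^2\theta}{\mu}\right),\qquad\text{so that}\qquad
\Gamma_\uparrow=\frac\Gamma2\left(1-\frac{\sin^2\theta}{e^{\Gamma\phi_\infty/\Omega}-1}\right).}\tag{22}
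$$

Together with $\Omega$ and $T_2$, the saturated GP gives $\Gamma_\uparrow$. The force then follows from Eq. (9), (13) or (14).

For an Ohmic medium $\mu=\Gamma_0/\Gamma$, and $\phi_\infty/\Omega$ is a strictly decreasing function of $\Gamma=\Gamma_0+2\Gamma_\uparrow$. Once $\Gamma_0$ has been measured at rest, the velocity dependence of $\phi_\infty/\Omega$ alone determines the force through Eq. (16).

## III. Experimental section

The relations above apply to the arrangement proposed in Ref. [15], a two-level defect held above a rotating n-doped silicon disk. At each speed one obtains $\Gamma_\uparrow$ from the growth of the excited population after preparation in $|g\rangle$, or from Eq. (22). Two neighboring speeds suffice for the bounds (13). A sweep from rest gives Eq. (14) or (16).

For an analytic estimate we adopt parameters from that work: $\omega_s=\gamma_D=2.47\times10^{14}\,\mathrm{s^{-1}}$, $\Delta/\omega_s=4\times10^{-4}$ and $u=1.5\times10^{-4}$. We take the dipole along the motion. The medium is well within its Ohmic range, and $y_0\equiv2a\Delta/v=16/3$. Equation (12) gives

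$$
\frac{\Gamma_\uparrow}{\Gamma_0}=\frac1\pi\int_{y_0}^\infty dy\,y^2K_0(y)\left(\frac y{y_0}-1\right).
$$

By Eq. (5), the ratio of $y^2K_0(y)$ to its value at $y_0$ lies between $e^{-(y-y_0)}$ and $(y/y_0)^2e^{-(y-y_0)}$. Therefore

$$
\frac{y_0K_0(y_0)}\pi\le\frac{\Gamma_\uparrow}{\Gamma_0}\le\frac{y_0K_0(y_0)}\pi\left(1+\frac4{y_0}+\frac6{y_0^2}\right).\tag{23}
$$

With $K_0(16/3)\simeq2.6\times10^{-3}$, the ratio lies between $4\times10^{-3}$ and $9\times10^{-3}$. Excitation thus increases $1/T_2$ by between 0.8% and 1.8%.

The quadratic term changes $1/T_2$ by the fraction $v^2\langle q^2\rangle s''(\Delta)/[2s(\Delta)]$, where $\langle q^2\rangle=9/(4a^2)$ is the second moment of $w$. For these parameters the fraction is $27u^2/4\simeq1.5\times10^{-7}$. The contribution that determines the force is larger by more than four orders of magnitude, although it is absent from the expansion in $u$.

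The same estimates give $v\Gamma_\uparrow'/\Gamma_\uparrow\ge1+y_0/(1+4/y_0+6/y_0^2)>3$. The interval (13) therefore has a half-width below 20% of its midpoint.

Since $\hbar\Delta/k_B\simeq0.75$ K, the fixed-gap formulas require a temperature of about 0.1 K or lower. At higher temperatures, Eqs. (6) and (9) remain valid and give the total drag, including its thermal part.

These ratios do not depend on the dipole strength. We have not assessed whether the absolute rates of a particular defect exceed its other relaxation channels. Static patch fields on the disk lie outside the model and would have to be excluded separately.

## IV. Conclusion

Within the dipole model (1), internal measurements on a sliding particle determine the friction force at any coupling, temperature and nonrelativistic velocity. No knowledge of the medium is required. In contrast, no finite number of Taylor coefficients of the weak-coupling decoherence or GP at fixed gap determines the ground-state force.

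For local media at zero temperature, the motion-induced transition rate bounds that force sharply. The same constants apply to single and pair emission, and explicit formulas recover the force in the cases treated above. The GP gives access to the single-excitation rate in closed form.

Equation (6) and the zero-gap relations are nonperturbative. The other force formulas hold at the leading order of the process they describe. In the crossover where single and pair emission compete, Eq. (6) still applies, but we have not found a formula that uses only one-time measurements. In each of the two limiting regimes, the proposed signatures of quantum friction can now be converted into a value of the force.
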